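\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

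\title[Regular local rings and syzygy modules]{A short proof of regularity criteria via syzygy modules of the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh, Gupta and Puthenpurakal proved that a local ring is regular if a finite direct sum of syzygy modules of its residue field has a
quotient with a $(*)$-property, for instance a semidualizing quotient. We deduce this from a diagram chase of a few lines, without
decomposing any syzygy module. The same chase gives their criterion on direct summands of finite injective dimension, with no use of
completion, the Krull--Schmidt theorem or Bass's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $(R,\m,k)$ is a commutative Noetherian local ring, and $L$ stands for a finitely generated $R$-module. We write
$\Omega_n^R(k)$ for the $n$th syzygy module in the minimal free resolution of $k$, so that $\Omega_0^R(k)=k$. The criteria
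discussed here go back to the following result.

\begin{theorem}[Dutta {\cite[Corollary~1.3]{Dut89}}]
If $R$ is a direct summand of $\Omega_n^R(k)$ for some $n\ge 0$, then $R$ is regular.
\end{theorem}

Call $L$ a \emph{syzygy quotient} if it is a homomorphic image of a finite direct sum of modules $\Omega_n^R(k)$, $n\ge0$, with
repetitions allowed. Martsinkovsky \cite[Proposition~7]{Mar96} showed that only regular rings have non-zero syzygy quotients of finite
projective dimension; see also \cite[Corollary~9]{Avr96}. Takahashi \cite[Theorem~4.3]{Tak06} replaced the free summand in Dutta's
theorem by a \emph{semidualizing} one, that is, a module $L$ for which the homothety map $R\to\Hom_R(L,L)$ is bijective and
$\Ext_R^i(L,L)=0$ for $i>0$. Ghosh, Gupta and Puthenpurakal then extended Takahashi's result to quotients by means of the next notion.

\begin{definition}[{\cite[Definition~2.3]{GGP}}]
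A property of modules over local rings is a \emph{$(*)$-property} if, whenever an $R$-module $L$ has it,
\begin{enumerate}[(1)]
 \item the $R/(x)$-module $L/xL$ has it for every $R$-regular element $x\in\m$, and
 \item $L$ is faithful in case $\depth R=0$.
\end{enumerate}
\end{definition}

Our purpose is to give simpler proofs of their main theorem \cite[Theorem~3.1]{GGP}, of its two applications
\cite[Theorems~I and~II]{GGP}, and of their criterion on direct summands \cite[Theorem~III]{GGP}. These read as follows.

\begin{customthm}{I}[See Theorem~\ref{thm:main}]
If some syzygy quotient has a $(*)$-property, then $R$ is regular.
\end{customthm}

\begin{customthm}{II}[See Corollaries~\ref{cor:sd} and~\ref{cor:mcm}]
Let $L\ne0$ be a syzygy quotient. If $L$ is semidualizing, or is maximal Cohen--Macaulay with $\injdim_RL<\infty$, then $R$ is regular.
\end{customthm}

\begin{customthm}{III}[See Theorem~\ref{thm:summand}]
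Regularity of $R$ is equivalent to the existence of an integer $n\ge0$ and a direct summand $L\ne0$ of $\Omega_n^R(k)$ with
$\injdim_RL<\infty$.
\end{customthm}

The proofs in \cite{GGP} rest on the decomposition
\[
 \Omega_n^R(k)/x\Omega_n^R(k)\cong\Omega_n^{R/(x)}(k)\oplus\Omega_{n-1}^{R/(x)}(k)
 \qquad(n\ge1,\ x\in\m\smallsetminus\m^2\text{ regular})
\]
of Nagata and Takahashi \cite[Corollary~5.3]{Tak06}, together with a lemma on socles. Kosaka's refinement of Theorem~I uses the same two
results; see \cite[Proposition~2.3]{Kos25}. The decomposition is obtained by splitting $\m/x\m$ and then comparing minimal resolutions
over $R$ and over $R/(x)$.

We keep from \cite{GGP} the idea of reducing to depth zero and multiplying by the socle. However, we never form a resolution over the
quotient ring, and we do not identify the reduced syzygy modules. We only observe that in the minimal resolution $F$ of $k$ over $R$,
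\emph{the boundaries are exactly the cycles lying in $\m F$}, and that this stays true modulo $x$. The whole proof of Theorem~I consists
of Lemma~\ref{lem:key} and Theorem~\ref{thm:main}. It needs only prime avoidance and the fact that $R$ is regular when $\m$ is generated
by a regular sequence.

For Theorem~III, the argument in \cite{GGP} also passes to the completion, applies the Krull--Schmidt theorem, and invokes Bass's
conjecture, which depends on the intersection theorem. None of these is needed here. We finish with a supplement,
Theorem~\ref{thm:injdim}, which removes the Cohen--Macaulay hypothesis from Theorem~II. It plays no part in the proofs of
Theorems~I--III.

\section{Preliminaries}

We view a complex $F$ of free $R$-modules as the direct sum of its components, equipped with the endomorphism $d$. Consider the condition
\begin{equation}\label{dag}
 dF=\Ker(d)\cap\m F. \tag{$\dagger$}
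\end{equation}
The minimal free resolution of $k$ satisfies \eqref{dag}. Indeed, in positive degrees it is exact and minimal, and in degree zero both
sides equal $\m$.

\begin{lemma}\label{lem:key}
Let $x\in\m\smallsetminus\m^2$ be $R$-regular. If a complex $F$ of free $R$-modules satisfies \eqref{dag}, then so does the complex
$F/xF$ over $R/(x)$.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is inherited from $F$. For the other one, let $u\in\m F$ with $du=xw$. Since $x\,dw=0$ and $x$ is regular,
$w$ is a cycle. Since $xw=du\in\m^2F$ and $x\notin\m^2$, no coordinate of $w$ is a unit, so $w\in\m F$. By \eqref{dag}, $w=dv$ for
some $v$. Now $u-xv$ is a cycle in $\m F$, hence a boundary by \eqref{dag}. Thus $u$ is a boundary modulo $x$.
\end{proof}

The rest of this section is standard material, used only for Theorems~II and~III. The following example is due to Golod
\cite{Gol84}; compare \cite[Example~2.4]{GGP}.

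\begin{example}\label{ex:sd}
Being semidualizing is a $(*)$-property.
\end{example}

\begin{proof}
A semidualizing module $L$ is faithful by definition. Let $x\in\m$ be $R$-regular. It is also $L$-regular, since
$\Ass L=\Ass\Hom_R(L,L)=\Ass R$. Hence a free resolution of $L$ reduces to one of $L/xL$ over $R/(x)$, and
\[
 \Ext^i_{R/(x)}(L/xL,L/xL)\cong\Ext^i_R(L,L/xL).
\]
Applying $\Hom_R(L,-)$ to $0\to L\xrightarrow{x}L\to L/xL\to0$ shows that this module vanishes for $i>0$, and is free over $R/(x)$ on
the identity map for $i=0$.
\end{proof}

We also use two textbook facts on injective dimension.

\begin{proposition}[{\cite[3.1.14, 3.1.15 and 3.1.17]{BH98}}]\label{prop:inj}
Let $L\neq0$ have finite injective dimension.
\begin{enumerate}[\rm(1)]
 \item If $x\in\m$ is regular on both $R$ and $L$, then $\injdim_{R/(x)}L/xL<\infty$.
 \item One has $\injdim_RL=\depth R=\sup\{i:\Ext_R^i(k,L)\ne0\}$.
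\end{enumerate}
\end{proposition}

\section{Main results}

By prime avoidance, a local ring of positive depth has a regular element in its maximal ideal but outside the square of that ideal.
Using this repeatedly, fix a maximal $R$-regular sequence $x_1,\dots,x_t$ with $x_i\notin\m^2+(x_1,\dots,x_{i-1})$ for every $i$.
A bar will denote reduction modulo $(x_1,\dots,x_t)$, so that $\depth\ov R=0$. From now on, $F$ is the minimal free resolution of $k$
over $R$. Note that
\[
 F/dF\cong\bigoplus_{n\ge0}\Omega_n^R(k).
\]

\begin{theorem}\label{thm:main}
Suppose that $R$ is not regular, and let $L$ be a syzygy quotient. Then $\Soc(\ov R)$ annihilates $\ov L$. In particular, $L$ has no
$(*)$-property.
\end{theorem}

\begin{proof}
Let $s\in\Soc(\ov R)$. As $R$ is not regular, $\ov R$ is not a field, so $s$ is not a unit and $s\ov F\subseteq\m\ov F$. Moreover,
$d(s\ov F)\subseteq s\m\ov F=0$. By Lemma~\ref{lem:key}, applied $t$ times, $\ov F$ satisfies \eqref{dag}. Therefore
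\[
 s\ov F\subseteq d\ov F.
\]
This says that $s$ annihilates $\ov F/d\ov F\cong\bigoplus_{n}\ov{\Omega_n^R(k)}$, and so it annihilates $\ov L$.

Since $\Soc(\ov R)\ne0$, the $\ov R$-module $\ov L$ is not faithful. It would be faithful if $L$ had a $(*)$-property.
\end{proof}

\begin{remark}
Condition \eqref{dag} for $\ov F$ means that $\Tor^R(k,\ov R)\to\Tor^R(k,k)$ is injective. In that form it is classical: it follows
from Serre's embedding of the Koszul complex in $F$ \cite[Chapter~IV, Appendix~I]{Ser00}, and it says that $R\to\ov R$ is large in the
sense of Levin \cite{Lev80}. The comparison modulo $\m^2$ in Lemma~\ref{lem:key} is also Serre's device. The point here is that this
condition can be checked directly and already contains Theorem~I.
\end{remark}

We now derive the two halves of Theorem~II.

\begin{corollary}\label{cor:sd}
If some syzygy quotient is semidualizing, then $R$ is regular.
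\end{corollary}

\begin{proof}
Such a module has a $(*)$-property by Example~\ref{ex:sd}, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:mcm}
Let $L\ne0$ be a syzygy quotient of finite injective dimension. If $L$ is maximal Cohen--Macaulay, or more generally if
$x_1,\dots,x_t$ is $L$-regular, then $R$ is regular.
\end{corollary}

\begin{proof}
An $R$-regular sequence is part of a system of parameters, so it is regular on every maximal Cohen--Macaulay module. Thus we may assume
that $x_1,\dots,x_t$ is $L$-regular. By Proposition~\ref{prop:inj}, $\ov L$ is an injective $\ov R$-module containing a copy of $k$.
Take $0\ne s\in\Soc(\ov R)$. An embedding $\ov Rs\cong k\hookrightarrow\ov L$ extends to $\ov R$, whence $s\ov L\ne0$. By
Theorem~\ref{thm:main}, $R$ is regular.
\end{proof}

For a direct summand, condition \eqref{dag} also handles the case in which the sequence is not $L$-regular.

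\begin{theorem}\label{thm:summand}
The ring $R$ is regular precisely when some $\Omega_n^R(k)$ has a direct summand $L\ne0$ with $\injdim_RL<\infty$.
\end{theorem}

\begin{proof}
Over a regular ring, take $L=k$. Conversely, let $L$ be as stated. By Corollary~\ref{cor:mcm}, we may assume that $x_1,\dots,x_t$ is not
$L$-regular. Let $j$ be the least index such that $x_j$ is a zero-divisor on $L/(x_1,\dots,x_{j-1})L$, and write $R'$, $F'$, $L'$ for the
reductions of $R$, $F$, $L$ modulo $(x_1,\dots,x_{j-1})$. Then $L'$ is a direct summand of $F'/dF'$. It has finite injective dimension
over $R'$ by Proposition~\ref{prop:inj}(1), and $F'$ satisfies \eqref{dag} by Lemma~\ref{lem:key}.

Choose $0\ne z\in L'$ with $x_jz=0$, and represent $z$ by $u\in F'$. Since $x_ju$ is a boundary and $x_j$ is $R'$-regular, $u$ is a
cycle. It is not a boundary, so \eqref{dag} gives $u\notin\m F'$. The same condition gives $\m u\subseteq dF'\subseteq\m F'$. Thus
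$z\notin\m L'$ and $\m z=0$, which means that $R'z\cong k$ is a direct summand of $L'$.

It follows that $\Ext_{R'}^i(k,k)=0$ for $i\gg0$, so $R'$ is regular by the Auslander--Buchsbaum--Serre theorem. Hence the maximal ideal
of $R'$ is generated by a regular sequence, and therefore so is $\m$.
\end{proof}

This completes the proofs of Theorems~I--III. We add a short affirmative answer to \cite[Question~1.7]{GGP}, claiming no priority for
the statement. Asgharzadeh \cite[Section~10]{Asg23} approaches that question through resolutions by the canonical module. For analogous
results on projective and Gorenstein dimension, whose proofs also exploit $\Ext_R(k,R)$, see \cite[Theorem~2.4]{AI13} and \cite{Fer26}.

\begin{theorem}\label{thm:injdim}
If some syzygy quotient $L\ne0$ has finite injective dimension, then $R$ is regular.
\end{theorem}

\begin{proof}
Suppose that $R$ is not regular, and set $F^*=\Hom_R(F,R)$. Choose cycles $c_\lambda\colon F_{n_\lambda}\to R$ of $F^*$ whose classes
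form a basis of the non-zero $k$-vector space $\Ext_R(k,R)$. Each $c_\lambda$ factors through $\Omega^R_{n_\lambda}(k)$, so it takes
values in $\m$ by Corollary~\ref{cor:sd}, applied to the module $R$. Choose a chain map $\mu\colon F\otimes_RF\to F$ with
$\mu(1\otimes1)=1$, and define a chain map
\[
 \iota\colon G=\bigoplus_\lambda\Sigma^{-n_\lambda}F\longrightarrow F^*
\]
by $\iota(a)(b)=c_\lambda\mu(a\otimes b)$ for $a$ in the summand indexed by $\lambda$. Its image lies in $\m F^*$. As $\mu(1\otimes-)$
is homotopic to the identity of $F$, the map $\iota$ sends the class of $1$ in that summand to the class of $c_\lambda$. So $\iota$ is a
quasi-isomorphism, and its cone $T$ is an exact complex of free modules.

The complex $\Hom_R(T,E)$ is exact for every injective module $E$. Induction along a finite injective resolution shows that
$\Hom_R(T,L)$ is exact, so $\Hom_R(\iota,L)$ is a quasi-isomorphism. Every cycle of $\Hom_R(G,L)$ therefore has the form $g\iota+hd$, and
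so takes values in $\m L$. Since a shift of $F$ is a direct summand of $G$, every homomorphism $\Omega_n^R(k)\to L$ has image in $\m L$.
Hence $L=\m L$, contradicting Nakayama's lemma.
\end{proof}

\end{document}
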